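\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Theorem}
\newtheorem{corm}[main]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\sph}{\mathbf{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sect}{\mathbf{sec}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Spherical rank rigidity and normal bundles]{Spherical Rank Rigidity and Normal Bundles of Conjugate Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C22, 53C24}
\keywords{Spherical rank, conjugate locus, Blaschke manifolds}

\maketitle

\section*{Introduction}

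This paper gives a short proof of the spherical rank rigidity theorem of
K.~Shankar, R.~Spatzier and B.~Wilking \cite{SSW}. We start from their
definition. Throughout, manifolds are connected, geodesics have unit
speed, and $\sect$ is the sectional curvature.

\begin{defn}
A complete Riemannian manifold with $\sect\le1$ has \emph{positive
spherical rank} if $\gamma(\pi)$ is conjugate to $\gamma(0)$ along each
geodesic $\gamma$.
\end{defn}

The curvature bound will be used only through the following standard fact.
\begin{itemize}
\item[$(*)$] If $\sect\le 1$ and a nonzero Jacobi field $J$ vanishes at $0$
and at $\ell\in(0,\pi]$, then $\ell=\pi$ and $J(t)=\sin(t)E(t)$ on
$[0,\pi]$, with $E$ parallel.
\end{itemize}
Indeed, $J$ is normal and
$\int_0^\ell|J'|^2=\int_0^\ell\langle R(J,\gamma')\gamma',J\rangle
\le\int_0^\ell|J|^2$, so $(*)$ follows from Wirtinger's inequality and its
equality case. Here is the theorem.

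\begin{main}[Shankar--Spatzier--Wilking]\label{main}
A complete, simply connected Riemannian manifold $M^n$ with $\sect\le1$
and positive spherical rank is isometric to a compact symmetric space of
rank one.
\end{main}

Theorem~\ref{main} is the spherical member of a family of rank rigidity
theorems. The upper curvature bound $0$ was treated by W.~Ballmann
\cite{Ba} and by K.~Burns and R.~Spatzier \cite{BS}, and the bound $-1$
by U.~Hamenst\"adt \cite{Ha}. In those results the bound is assumed to be
attained along every geodesic. The corresponding statement here, also from
\cite{SSW}, follows by considering the Jacobi field $\sin(t)E(t)$.

\begin{corm}
If $M$ is complete and simply connected, $\sect\le1$, and each geodesic
$\gamma$ carries a parallel unit normal field $E$ with
$\sect(E,\gamma')\equiv1$, then $M$ is a compact symmetric space of rank one.
\end{corm}

Most of \cite{SSW} is spent on showing that $M$ is a \emph{Blaschke
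manifold}, meaning that its injectivity radius and diameter agree. If the
multiplicity of the conjugate point at $\pi$ is constant, this goes back to
A.~Allamigeon \cite{Al} and F.~Warner \cite{Wa}; see
\cite[Chapter~5]{Be}. The obstacle is that the multiplicity might jump.
Shankar, Spatzier and Wilking get around it by an indirect argument, which
uses the long homotopy lemma, degenerate Morse theory on the free loop space,
a construction of totally geodesic $2$-spheres, and the index parity theorem
of \cite{Wi}. We show directly that the multiplicity cannot jump. None of
those tools is needed, and the argument works at a single point with no
curvature assumption.

\begin{main}\label{pointed}
Let $M$ be complete and simply connected, and let $p\in M$. Suppose that on
every geodesic from $p$ the first conjugate point occurs at time $\pi$. Then
its multiplicity is the same for all these geodesics, and they all return to
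$p$ at time $2\pi$. Moreover, $\exp_p$ is injective on the open ball of
radius $\pi$ and maps the closed ball onto $M$.
\end{main}

There are three sections. Section~1 proves Theorem~\ref{pointed}, and is the
main contribution. Section~2 passes from the Blaschke property to symmetry.
That step is a theorem of V.~Rovenskii and V.~Toponogov
\cite[Theorem~34]{RT}; in \cite{SSW} it is deduced from two quoted rigidity
theorems, of Toponogov and of Berger. We replace these by a maximum principle
in one variable and the known value of the volume of a Blaschke manifold
(Theorem~\ref{volume}). The latter is a topological result which we quote and
do not reprove. It is our only input beyond textbook Riemannian geometry. It
is also an ingredient of \cite{RT}, and the case we need is implied by the two
theorems quoted in \cite{SSW}. Section~3 comments on the hypotheses and on
the recent proof of the Blaschke conjecture in \cite{OA}.

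\section{Equidistant Conjugate Points imply Blaschke}

In this section $M^n$ and $p$ are as in Theorem~\ref{pointed}; note that
$n\ge2$. The plan is as follows. We look at the velocities with which the
geodesics from $p$ arrive at time $\pi$. Where the multiplicity is smallest,
these velocities fill out the \emph{whole} unit normal bundle of a
submanifold. A normal bundle is invariant under $u\mapsto-u$, so the
corresponding geodesics return to $p$. This determines their index, and the
index cannot go up in a limit. Hence the multiplicity is constant, and the
covering argument of Allamigeon and Warner applies.

\subsection{Preliminaries}

Let $\rho\colon T^1M\to M$ be the unit tangent bundle, $\gamma_v$ the
geodesic with initial velocity $v$, and $\phi_tv=\gamma_v'(t)$ the geodesic
flow. Put
\[
S=T^1_pM,\qquad \Lambda=\phi_\pi(S).
\]
Then $\Lambda$ is a compact embedded submanifold of $T^1M$ of dimension
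$n-1$. For $v\in S$ let $k(v)\ge1$ be the multiplicity of the conjugate point
$\gamma_v(\pi)$. Since $\rho(\phi_\pi v)=\exp_p(\pi v)$,
\begin{equation}\label{mult}
k(v)=\dim\bigl(T_u\Lambda\cap\ker d\rho\bigr),\qquad u=\phi_\pi v .
\end{equation}
Thus $k(v)$ is upper semicontinuous. Let $k$ be its minimum on $S$, and
$\cR\subset S$ the nonempty open set where it is attained. (A similar set,
with $k=1$, is used in \cite[Section~1.3]{SSW}.)

Let $\ind(v)$ be the index of $\gamma_v|_{[0,2\pi]}$ with fixed endpoints. By
the Morse index theorem \cite[\S15]{Mi} it is the number of conjugate times in
$(0,2\pi)$, counted with multiplicity. It is lower semicontinuous in $v$,
because negative definiteness of the index form on a finite dimensional space
of fields is an open condition.

We write $\nu^1L\subset T^1M$ for the unit normal bundle of an embedded
submanifold $L\subset M$ of positive codimension. It always has dimension
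$n-1$.

\subsection{The arriving geodesics fill a normal bundle}

The next lemma is modeled on the completeness of nullity foliations on the
set of minimal nullity; compare \cite{Fe}.

\begin{lem}\label{normal}
For each $v\in\cR$ there is an embedded submanifold $L\subset M$ of
codimension $k+1$ such that $\nu^1L$ is an open neighborhood of $\phi_\pi v$
in $\Lambda$.
\end{lem}

\begin{proof}
On $\phi_\pi(\cR)$ the map $\rho|_\Lambda$ has constant rank $n-1-k$. So it
restricts to a submersion of some open neighborhood $U\subset\Lambda$ of
$\phi_\pi v$ onto an embedded submanifold $L$ of codimension $k+1$. By the
Gauss lemma $U\subset\nu^1L$. As the dimensions are equal, $U$ is open in
$\nu^1L$.

Say that two submanifolds \emph{agree near} a point if some set containing
the point is open in both. Fix $x\in L$, and let $O$ be the set of points of
the normal sphere $\nu^1_xL$ near which $\Lambda$ and $\nu^1L$ agree. We must
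show that $O=\nu^1_xL$. The set $O$ is open in $\nu_x^1L$, and it is nonempty
because $x\in\rho(U)$. The sphere $\nu^1_xL$ is connected since $k\ge1$, so it
remains to see that $O$ is closed.

Let $w_i\in O$ converge to $w\in\nu^1_xL$. Then $w\in\Lambda$, and
$T_w\Lambda=T_w(\nu^1L)$ by continuity. The kernel of $d\rho$ on the latter
space has dimension $k$, so $w\in\phi_\pi(\cR)$ by \eqref{mult}. The first
paragraph therefore applies at $w$: some open neighborhood $U'\subset\Lambda$
of $w$ is open in the unit normal bundle of a submanifold $L'$. Choose $i$
with $w_i\in U'$. Near $w_i$ both $\nu^1L$ and $\nu^1L'$ agree with $\Lambda$,
and hence with each other. Projecting to $M$, we see that $L$ and $L'$ agree
near $\rho(w_i)=x$. Consequently $\nu^1L$ and $\nu^1L'$ agree near every point
of $\nu^1_xL$, in particular near $w$. Since $\nu^1L'$ agrees with $\Lambda$
near $w$, we get $w\in O$.
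\end{proof}

\subsection{The multiplicity is constant}

\begin{lem}\label{constant}
For every $v\in S$ we have $\gamma_v(2\pi)=p$ and $k(v)=\ind(v)=k$.
\end{lem}

\begin{proof}
First let $v\in\cR$. By Lemma~\ref{normal} the vector $-\gamma_v'(\pi)$ lies
in $\Lambda$, so it equals $\gamma_w'(\pi)$ for some $w\in S$. Then
$\gamma_v(\pi+t)=\gamma_w(\pi-t)$, and $\gamma_v(2\pi)=p$. Since $\cR$ is open
we may differentiate this identity in $v$: every normal Jacobi field along
$\gamma_v$ that vanishes at $0$ vanishes at $2\pi$. If such a field were
nonzero and vanished at some $t\in(\pi,2\pi)$, then $\gamma_w$ would have a
conjugate point at time $2\pi-t<\pi$. Hence $\pi$ is the only conjugate time
in $(0,2\pi)$, and $\ind(v)=k$.

If now $v$ lies in the closure of $\cR$, lower semicontinuity of the index
gives $k(v)\le\ind(v)\le k$. Thus $\cR$ is closed as well as open, and
$\cR=S$.
\end{proof}

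\subsection{The injectivity radius is $\pi$}

What is left is the classical argument of \cite{Al,Wa}, which
Lemma~\ref{normal} makes brief.

\begin{proof}[Proof of Theorem~\ref{pointed}]
Since $\cR=S$, the normal bundles of Lemma~\ref{normal} cover $\Lambda$.
Their fibers $\nu^1_xL$ are the connected components of the fibers of
$\rho|_\Lambda$, so they partition $\Lambda$. Let $B\subset T_pM$ be the
closed ball of radius $\pi$. Form a quotient $X$ of $B$ by identifying
boundary points $\pi v$ and $\pi v'$ when $\phi_\pi v$ and $\phi_\pi v'$ lie
in the same normal sphere. The space $X$ is compact and connected, and
$\exp_p$ induces a map $e\colon X\to M$.

For $L$ as in Lemma~\ref{normal} and $0<\eps<\pi$, the set
\[
C=\{\,tv : v\in S,\ \phi_\pi v\in\nu^1L,\ \pi-\eps<t\le\pi\,\}
\]
is open in $B$ and is a union of equivalence classes. By shrinking $L$ and
$\eps$ we obtain arbitrarily small such neighborhoods of each class in
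$\partial B$, so $X$ is Hausdorff. The map $tv\mapsto(t-\pi)\phi_\pi v$
identifies the image of $C$ in $X$ with the bundle of normal vectors to $L$ of
length less than $\eps$. It turns $e$ into the normal exponential map of $L$,
which is a local diffeomorphism along the zero section. In the interior of
$B$ the map $\exp_p$ is a local diffeomorphism by hypothesis.

So $e$ is a local homeomorphism from a compact Hausdorff space, and hence a
covering. As $M$ is simply connected, $e$ is bijective. Together with
Lemma~\ref{constant} this proves the theorem.
\end{proof}

\section{The Blaschke case under the curvature bound}

Now let $M$ be as in Theorem~\ref{main}. By $(*)$, Section~1 applies at every
point, so $M$ is a compact Blaschke manifold of diameter $\pi$. Every geodesic
satisfies $\gamma(s+2\pi)=\gamma(s)$ for all $s$. Normal Jacobi fields come
from variations through unit speed geodesics, so they too are
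$2\pi$-periodic. The function $k(v)=\ind(v)$ is both upper and lower
semicontinuous on $T^1M$, and is therefore a constant $k$. Put $m=n-1-k$. If
$m=0$, then $(*)$ gives $\sect\equiv1$ and $M$ is the unit sphere. From now on
we assume $m\ge1$.

The result we quote is the following.

\begin{thm}[Volume of Blaschke manifolds]\label{volume}
Let $M^n$ be a simply connected Blaschke manifold of diameter $\pi$ whose
geodesics have conjugate points of multiplicity $k\ge1$ at time $\pi$, and
suppose $m=n-1-k\ge1$. Then $M$ has the volume of the projective space with
the same dimension, diameter and multiplicity:
\[
\vol M=\vol(\sph^{n-1})\int_0^\pi\sin^k(r)\,\bigl(2\sin\tfrac r2\bigr)^m\,dr .
\]
\end{thm}

By A.~Weinstein \cite{We} the volume is, up to a constant, a characteristic
number of the circle bundle $T^1M$ over the space of oriented geodesics. It
was computed by C.~T.~Yang \cite{Ya} for $k=1$ and by A.~Reznikov
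\cite{Re1,Re2} in the remaining cases; see \cite[\S25]{RT} and the section on
volume in \cite{Mc}. Reznikov's theorem, as recorded in \cite[p.~282]{Wi},
assumes that $M$ is homeomorphic to the projective space. For the projective
planes this is supplied by \cite{KS}. In the higher quaternionic dimensions
\cite{RT} takes it from work of H.~Sato, for which the corrected survey
\cite{Mc} records only a homotopy equivalence. For those dimensions the
inequality $\le$, which is all we use, is proved without that assumption in
\cite{OA}.

We shall prove the opposite inequality and examine the case of equality. This
is the scheme of Berger and Kazdan \cite[Appendices D and E]{Be}, as adapted to
a split Jacobi equation in \cite[Theorem~26]{RT}. There the splitting comes
from totally geodesic spheres. It follows more quickly from periodicity.

\begin{lem}\label{split}
Let $\gamma\colon\R\to M$ be a geodesic, and let $\cE$ be the space of
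parallel normal fields $E$ along $\gamma$ with $R(E,\gamma')\gamma'=E$. For
every $s$, the Jacobi fields vanishing at $s$ and $s+\pi$ are exactly the
fields $\sin(t-s)E(t)$ with $E\in\cE$. In particular $\dim\cE=k$.
\end{lem}

\begin{proof}
By periodicity such a Jacobi field $J$ vanishes at $s+j\pi$ for all integers
$j$. By $(*)$ it is $\sin(t-s)$ times a parallel field between any two
consecutive such times. Since $J'$ is continuous, these parallel fields fit
together to a single one, and the Jacobi equation shows that it lies in $\cE$.
The converse is clear.
\end{proof}

Along $\gamma=\gamma_v$ the orthogonal complement of $\gamma'$ and $\cE$ is
parallel and invariant under $R(\cdot,\gamma')\gamma'$. In a parallel
orthonormal frame of this complement the Jacobi equation reads $Y''+K(t)Y=0$,
with $K(t)$ a symmetric $m\times m$ matrix. Let $A=A_v(s,t)$ be the matrix
solution with $A=0$ and $A'=I$ at $t=s$; primes denote derivatives in $t$. By
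Lemmas~\ref{constant} and~\ref{split}, $\det A>0$ for $0<t-s<2\pi$. For
$0<r<2\pi$ put
\[
a(v,r)=\frac1m\log\det A_v(0,r),\qquad
b(r)=\int_{T^1M}a(v,r)\,dv,\qquad
b_0(r)=\log\bigl(2\sin\tfrac r2\bigr),
\]
where $dv$ is the Liouville measure, scaled to have total mass $1$. The
function $a$ does not depend on the frame. It is smooth, because the spaces
$\cE$ are the kernels of a smooth family of linear maps of constant rank.

The next lemma is an averaged, logarithmic version of the Berger--Kazdan
inequality. A logarithmic form of Kazdan's argument also appears in \cite{OA};
here we use the maximum principle instead.

\begin{lem}\label{compare}
We have $b\ge b_0$ on $(0,2\pi)$. If $b=b_0$ on $(0,\pi)$, then
$K\equiv\frac14I$ along every geodesic.
\end{lem}

\begin{proof}
The matrix $Z=\partial_sA$ solves the same equation as $A$, and $Z=-I$ at
$t=s$. Wronskians of solutions are constant in $t$, so
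\[
A^TA'=(A')^TA,\qquad A^TZ'-(A')^TZ=I .
\]
This gives the classical formula
\[
\partial_s(A'A^{-1})=(Z'-A'A^{-1}Z)A^{-1}=(A^T)^{-1}A^{-1}.
\]
Taking traces, $\partial_s\partial_t\log\det A=\tr\bigl((A^TA)^{-1}\bigr)$.
Now $\frac1m\log\det A_v(s,t)=a(\phi_sv,t-s)$, and the geodesic flow preserves
$dv$, so the average of this function over $v$ is $b(t-s)$. The
arithmetic--geometric mean inequality and Jensen's inequality yield
\begin{equation}\label{ode}
-b''(r)=\int\frac1m\tr\bigl((A^TA)^{-1}\bigr)\,dv
\ \ge\ \int e^{-2a(v,r)}\,dv\ \ge\ e^{-2b(r)},
\end{equation}
where $A=A_v(0,r)$. On the other hand $-b_0''=e^{-2b_0}$.

At $r=0$, and by periodicity also at $r=2\pi$, the matrix $A_v(0,r)$ vanishes
and its derivative is orthogonal. Since $T^1M$ is compact, $b-b_0$ tends to
$0$ at both ends of $(0,2\pi)$. If $b-b_0$ were negative somewhere, it would
have a negative interior minimum. At that point
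\[
(b-b_0)''\le e^{-2b_0}-e^{-2b}<0,
\]
which is impossible. Hence $b\ge b_0$.

If $b=b_0$ on $(0,\pi)$, then both inequalities in \eqref{ode} are equalities
there. The first says that $A^TA$ is a multiple of $I$, and the second that
$a(v,r)=b_0(r)$ for all $v$. Thus
\[
A^TA=4\sin^2(\tfrac r2)\,I=\bigl(r^2-\tfrac1{12}r^4\bigr)I+O(r^6).
\]
The Jacobi equation gives $A^TA=r^2I-\frac13r^4K(0)+O(r^5)$. So
$K(0)=\frac14I$, and $v$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{pointed} we can compute $\vol M$ in polar coordinates of
radius $r<\pi$ about any point. By Lemma~\ref{split} the volume density is
$\sin^k(r)\,e^{ma(v,r)}$. Averaging over the center, and using Jensen's
inequality and Lemma~\ref{compare}, we find
\begin{align*}
\frac{\vol M}{\vol(\sph^{n-1})}
&=\int_0^\pi\sin^k(r)\int_{T^1M}e^{ma(v,r)}\,dv\,dr\\
&\ge\int_0^\pi\sin^k(r)\,e^{mb(r)}\,dr
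\ \ge\ \int_0^\pi\sin^k(r)\,e^{mb_0(r)}\,dr .
\end{align*}
By Theorem~\ref{volume} equality holds. Hence $b=b_0$ on $(0,\pi)$, and
$K\equiv\frac14I$.

Along every geodesic, then, $R(\cdot,\gamma')\gamma'$ is parallel, with
eigenvalues $1$ and $\frac14$ on the normal space. So each Jacobi field with
$J(0)=0$ satisfies $|J(-t)|=|J(t)|$, which says that the local geodesic
reflections are isometries. Being complete and simply connected, $M$ is a
symmetric space. It is compact, and it has rank one because
$\sect\ge\frac14$.
\end{proof}

\section{Examples and Remarks}

The word ``first'' in Theorem~\ref{pointed} and the curvature bound in
Theorem~\ref{main} cannot simply be omitted. Take a Zoll metric on $\sph^2$
that is not round \cite[Chapter~4]{Be}, scaled so that its geodesics have
length $\pi$. Every geodesic has a conjugate point at time $\pi$, but the
surface is not symmetric and its injectivity radius is at most $\pi/2$.

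In Section~1 simple connectivity enters only in the last paragraph. Lens
spaces of curvature $1$ satisfy the conclusions of Lemmas~\ref{normal}
and~\ref{constant}, and for them $e$ is the universal covering.

Finally, the preprint \cite{OA} proves the Blaschke conjecture: every Blaschke
manifold is a compact symmetric space of rank one. We have not used that
theorem. Combined with Theorem~\ref{pointed}, it gives a version of
Theorem~\ref{main} with no curvature hypothesis: a complete, simply connected
manifold in which the first conjugate point occurs at the same finite distance
along every geodesic is a compact symmetric space of rank one.

\end{document}
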